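\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{lem}{Lemma}[section]
\newtheorem{theorem}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{conj}[lem]{Conjecture}
\def\lg{\langle}\def\rg{\rangle}\def\FF{\mathbb F}\def\ZZ{\mathbb Z}\def\cN{\mathcal N}
\def\PSL{{\rm PSL}}\def\PGL{{\rm PGL}}\def\PSU{{\rm PSU}}\def\PGU{{\rm PGU}}
\def\SU{{\rm SU}}\def\SL{{\rm SL}}\def\GL{{\rm GL}}\def\SO{{\rm SO}}
\def\Ree{{\rm Ree}}\def\Sz{{\rm Sz}}\def\Aut{{\rm Aut}}\def\tr{\mathop{\rm tr}\nolimits}
\def\N{{\rm N}}\def\C{{\rm C}}\def\A{{\rm A}}\def\Sy{{\rm S}}\def\M{{\rm M}}
\def\demo{\noindent{\bf Proof}\hskip10pt}\def\qed{\hfill$\Box$\medskip}

\begin{document}
\begin{center}{\bf\large The Wiegold Conjecture on the Simple Groups\\ $\Ree(q)$ and $\PSU(3,q)$}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
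\renewcommand{\thefootnote}{}
\footnotetext{{\bf Keywords} Nielsen equivalence, product replacement graph, simple group}

\begin{abstract}
Let $T$ be a nonabelian finite simple group and let $n\ge3$. The Wiegold Conjecture asserts that any two generating $n$-tuples of $T$ are Nielsen equivalent. For the Ree groups $\Ree(q)$ this was known when $n\ge5$, and for the unitary groups $\PSU(3,q)$ only when $n$ is large. In this paper, we prove the conjecture for both families, for all $q$ and all $n\ge3$.
\end{abstract}

\section{Introduction}
Let $G$ be a finite group. A \emph{Nielsen move} on a generating $n$-tuple of $G$ permutes the entries, inverts an entry, or multiplies one entry by another. Two tuples are \emph{Nielsen equivalent} if a sequence of moves carries one to the other. The equivalence classes are the orbits of $\Aut(F_n)$ on the epimorphisms from the free group $F_n$ onto $G$. They are also the components of the extended product replacement graph of $G$. The following conjecture is attributed to Wiegold; see \cite{Lub,Pak}.

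\begin{conj}{\rm (Wiegold Conjecture)}
If $T$ is a nonabelian finite simple group and $n\ge3$, then any two generating $n$-tuples of $T$ are Nielsen equivalent.
\end{conj}

Gilman \cite{Gil} proved it for $\PSL(2,p)$ with $p$ prime, and Evans \cite{Ev} for $\PSL(2,2^m)$ and $\Sz(q)$. Garion \cite{Gar} treated $\PSL(2,q)$ for odd $q$ and $n\ge4$. Some small alternating groups were checked by computer \cite{CP}. For groups of Lie type, Avni and Garion \cite{AG} obtained the conclusion when $n$ exceeds a large constant depending on the rank.

More recently, Busch, Pengitore, Schillewaert and Van Maldeghem \cite{BPSV} proved the conjecture for $\Ree(q)$ when $n\ge5$. They named the unitary groups as the next family to consider, and pointed out the difficulties caused by their richer subgroup structure and varying characteristic. We settle both families.

\begin{theorem}\label{main}
Let $T$ be $\Ree(q)$, where $q=3^m\ge27$ and $m$ is odd, or $\PSU(3,q)$, where $q\ge3$. Then for every $n\ge3$, any two generating $n$-tuples of $T$ are Nielsen equivalent.
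\end{theorem}

Together with \cite{Ev,Gar}, this gives the following.

\begin{cor}
For $n\ge4$, the Wiegold Conjecture holds for every finite simple group of Lie type of rank one.
\end{cor}

As in \cite{Ev,Gar,BPSV}, we first find a suitable entry, then leave the geometric subgroups, and finally leave the subfield subgroups. The last step is the main obstacle for short tuples, and for it we adapt an idea of Chen and Du \cite{CD} on Saxl graphs. To find a common neighbor of two blocks of the Ree unital, they restrict the candidates to one-parameter families. On each family the bad candidates satisfy a twisted equation with at most four solutions \cite[Lemma 3.13]{CD}. They also discard the suborbits affected by field automorphisms one prime at a time \cite[Theorem 3.8]{CD}. We apply these two counts to the trace on a coset of a root subgroup.

The subgroups of $\PSU(3,q)$ of bounded order need further arguments. The averaging identities used there are of the kind known from unitary designs \cite{GAE} and mutually unbiased bases \cite{WF}, and we prove the ones we need.

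\section{Preliminary Results}
Throughout, $T$ is one of the groups in Theorem~\ref{main}, $p$ is its characteristic, $q=p^m$, and $k$ is an algebraic closure of $\FF_p$. A generating tuple is \emph{redundant} if it still generates after one entry is deleted. Every nonabelian finite simple group has spread at least two \cite{BGK}, so \cite[Lemma 2.8]{Ev} gives the following.

\begin{prop}\label{red}
For $n\ge3$, any two redundant generating $n$-tuples of $T$ are Nielsen equivalent.
\end{prop}

We therefore assume from now on, for a contradiction, that
\begin{center}{\it $n\ge3$ and $\cN$ is a Nielsen class of generating $n$-tuples of $T$\\ containing no redundant tuple.}\end{center}
An element is \emph{available} if it is an entry of a member of $\cN$. A subgroup $H$ is \emph{available} if $H=\lg a,b\rg$ for some $(a,b,c_3,\dots,c_n)\in\cN$. We always regard this tuple as given with $H$. The $c_j$ are its \emph{outer entries}, and $x$ is \emph{basic} in $H$ if it is an entry of a pair Nielsen equivalent to $(a,b)$. The following facts will be used without comment.
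\begin{itemize}
\item Available elements are nontrivial and available subgroups are proper. Some available element has order greater than $2$, since $T$ is nonabelian.
\item If $x$ is basic in $H$, $c$ is an outer entry and $y\in HcH$, then $y$ may replace $c$. Moreover, $\lg x,y\rg$ is available and $x$ is basic in it.
\item Every $H$-conjugate of a basic element is basic, and $\cN$ is closed under conjugation by $T$.
\item If $H\le M<T$, then some outer entry lies outside $M$.
\item If $H/K$ is cyclic, then by the Euclidean algorithm we may take $a\in K$.
\end{itemize}
Recall also that $\lg a,b\rg$ is soluble if $a,b,ab$ have order at most $3$, or have orders dividing $2,4,4$.

\begin{lem}\label{avoid}
Let $x$ be available and let $M_1,\dots,M_l$ be proper subgroups containing $x$. Suppose that $\sum_{i=1}^j|H:H\cap M_i|^{-1}<1$ whenever $1\le j<l$ and $H$ is a subgroup which contains $x$ and lies in none of $M_1,\dots,M_j$. Then $x$ is basic in an available subgroup which lies in no $M_i$.
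\end{lem}
\demo Let $x$ be basic in an available subgroup $H$ which lies in $M_{j+1}$ but in none of $M_1,\dots,M_j$. Take an outer entry $c\notin M_{j+1}$. The coset $Hc$ misses $M_{j+1}$, and it meets each $M_i$ in at most $|H\cap M_i|$ elements. So some $y\in Hc$ lies outside $M_1,\dots,M_{j+1}$. Replace $H$ by $\lg x,y\rg$ and continue. \qed

\begin{lem}\label{span}
Let $W$ be a $kT$-module with trace function $\chi$, and let $H$ be an available subgroup which is irreducible on $W$. Let $k_0$ be a subfield of $k$ containing $\chi(H)$ but not $\chi(T)$. Then there is an outer entry $c$ such that
\begin{enumerate}
\item[\rm(i)] $\chi(y)\notin k_0$ for some $y\in Hc$;
\item[\rm(ii)] if $g\in H$ acts nontrivially on $W$, then $\chi(gy)-\chi(y)\notin k_0$ for some $y\in HcH$.
\end{enumerate}
\end{lem}
\demo By Burnside's theorem, the image of $H$ contains a basis of ${\rm End}(W)$. Its Gram matrix for the trace form is invertible over $k_0$. Hence the $k_0$-span $R$ of $H$ is a $k_0$-form of ${\rm End}(W)$, and $X\in R$ if and only if $\tr(XR)\subseteq k_0$. Some outer entry $c$ lies outside $R$, which gives (i). The algebra $R$ is simple, so it is spanned by the elements $h_2(g-1)h_1$ with $h_1,h_2\in H$. This gives (ii), with $y=h_1ch_2$. \qed

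For $q_0=p^{m_0}$, put $\sigma(q_0)=\sum_\ell q_0^{1/\ell}$, where $\ell$ runs over the prime divisors of $m_0$. The terms are distinct powers of $p$, so $\sigma(q_0)<\frac p{p-1}\sqrt{q_0}$. Checking $q_0=8,9,16,27$ separately, we get
\begin{equation}\label{ineq}
\begin{array}{ll}
4\sigma(q_0)+6<q_0&\hbox{if $q_0\ge27$ is odd},\\
2\sigma(q_0)+2<q_0&\hbox{if $q_0\ge3$ and $q_0\ne4$}.
\end{array}
\end{equation}

\begin{lem}\label{field}
Let $\phi_1,\dots,\phi_l:\FF_{q_0}\to\FF_{q_0}$ be functions such that every nontrivial $\FF_{q_0}$-linear combination of them takes each value at most $d$ times. Let $f=\alpha_0+\sum_{i=1}^l\alpha_i\phi_i$, where $\alpha_i\in k$ and $\alpha_1,\dots,\alpha_l$ are not all zero.
\begin{enumerate}
\item[\rm(i)] There are at most $d\sigma(q_0)$ elements $z$ with $\FF_{q_0}\not\subseteq\FF_p(f(z))$.
\item[\rm(ii)] If $f(1)-f(0)\notin\FF_{q_0}$, then there are at most $d$ elements $z$ with $f(z)\in\FF_{q_0}$.
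\end{enumerate}
\end{lem}
\demo Let $K$ be a finite field containing $\FF_{q_0}$ and the $\alpha_i$. For a prime $\ell\mid m_0$, let $K_\ell$ be the largest subfield of $K$ whose degree has the same $\ell$-part as $m_0/\ell$. Every subfield of $K$ not containing $\FF_{q_0}$ lies in some $K_\ell$.

The fields $K_\ell$ and $\FF_{q_0}$ are linearly disjoint over their intersection $k_\ell$, which has order $q_0^{1/\ell}$. So a $k_\ell$-basis of $K_\ell$ extends to an $\FF_{q_0}$-basis of $K$. Choose a coordinate functional $\lambda$ which does not vanish on all of $\alpha_1,\dots,\alpha_l$. If $f(z)\in K_\ell$, then $\lambda(\alpha_0)+\sum\lambda(\alpha_i)\phi_i(z)\in k_\ell$. This has at most $d|k_\ell|$ solutions, and (i) follows.

In (ii), some $\alpha_i$ with $i\ge1$ lies outside $\FF_{q_0}$. Apply a functional which vanishes on $\FF_{q_0}$ but not on $\alpha_i$. \qed

\section{The groups $T=\Ree(q)$}
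In Subsection 3.1 we recall the structure of $\Ree(q)$. In Subsection 3.2 we enlarge the field generated by a trace, and in Subsection 3.3 we deal with the remaining maximal subgroups.

\subsection{Preliminaries for $\Ree(q)$}
Put $r=3^{(m+1)/2}$. The group $T$ acts on the Ree unital, whose points are the Sylow $3$-subgroups and whose blocks correspond to the involutions. It has cyclic Hall subgroups $A_0,A_1,A_2,A_3$ of orders $\frac{q-1}2$, $\frac{q+1}4$, $q-r+1$, $q+r+1$.

\begin{prop}{\rm\cite{LN,Ward}}\label{Ree}
\begin{enumerate}
\item[\rm(i)] Up to conjugacy, the maximal subgroups of $T$ are a point stabilizer $[q^3]\rtimes\ZZ_{q-1}$, a block stabilizer $\C_T(\mu)=\lg\mu\rg\times\PSL(2,q)$, the groups $\N_T(A_i)=\C_T(A_i)\rtimes\ZZ_6$ for $i=1,2,3$, and the maximal subfield subgroups $\Ree(q_0)$.
\item[\rm(ii)] If $1\ne a\in A_i$, then $\N_T(\lg a\rg)=\N_T(A_i)$ and $\C_T(a)=\C_T(A_i)$. For $i=0,1,2,3$, this centralizer is $\ZZ_{q-1}$, $L\times A_1$, $A_2$, $A_3$, respectively, where $L\cong\ZZ_2^2$. Moreover, $\N_T(A_1)=\N_T(L)$ and $3\nmid|\C_T(L)|$. A nontrivial element of $A_0$ fixes exactly two points.
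\item[\rm(iii)] Every element has order dividing $6$, has order $9$, or has a nontrivial power in a conjugate of some $A_i$.
\item[\rm(iv)] An element of order divisible by $3$ fixes exactly one point. An element of order $3$ which centralizes an involution is not conjugate to its inverse.
\item[\rm(v)] A Sylow $2$-subgroup is elementary abelian of order $8$, with normalizer $2^3{:}7{:}3$. Any two $2$-subgroups of the same order are conjugate.
\end{enumerate}
\end{prop}

We use the realization $T\le\GL(7,q)$ given in \cite[Section 3.1]{CD}, and write $\tr$ for the trace. Let $\vartheta$ be the inverse of the field automorphism $z\mapsto z^r$. The center of a Sylow $3$-subgroup consists of the matrices
$$\gamma(z)=1+z^{\vartheta}N_1+zN_2+z^{2\vartheta}N_3\qquad(z\in\FF_q),$$
where the $N_i$ are matrices over $\FF_3$. For the anti-diagonal element $\tau$ of \cite{CD} we have $\tr(\gamma(z)\tau)=z^{2\vartheta}-1$. Hence the traces of $T$ generate $\FF_q$.

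Call a subgroup \emph{structural} if it lies in a maximal subgroup which is not a subfield subgroup. The \emph{level} of a nonstructural subgroup is the least $q_0$ such that it is conjugate into $\Ree(q_0)$.

\begin{lem}\label{level}
Let $H$ be nonstructural of level $q_0$. Then $H$ is absolutely irreducible on $\FF_q^7$. If $q_0>3$, then $H$ is conjugate to $\Ree(q_0)$.
\end{lem}
\demo A subgroup is structural if it normalizes a nontrivial $3$-subgroup, a subgroup of order $2$ or $4$, or a nontrivial cyclic subgroup of order prime to $6$. Applying Proposition~\ref{Ree}(i) to $\Ree(q_0)$ gives the second assertion.

Let $q_0=3$, so that $H\le\PSL(2,8){:}3$. Either $H\ge\PSL(2,8)$, or $H$ has a minimal normal subgroup of order $8$. So in all cases $H$ contains $2^3{:}7$. An involution has eigenvalue $-1$ with multiplicity four. Hence $2^3$ acts by its seven nontrivial characters, and an element of order $7$ permutes these transitively. \qed

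\subsection{Nonstructural subgroups}
The next lemma plays the role of \cite[Lemma 3.13]{CD}.

\begin{lem}\label{four}
If $\alpha,\beta,\delta,\varepsilon\in\FF_q$ and $(\alpha,\beta,\delta)\ne0$, then $\alpha z^{\vartheta}+\beta z+\delta z^{2\vartheta}=\varepsilon$ has at most four solutions in $\FF_q$.
\end{lem}
\demo Put $w=z^\vartheta$, so that $z=w^r$. If $\beta=0$, there are at most two solutions. Otherwise $w^r=P(w)$ for a polynomial $P$ of degree at most $2$. Raising to the $r$th power gives $w^3=P^{(r)}(P(w))$, where $P^{(r)}$ is obtained by raising the coefficients to the $r$th power. The right side is constant or has degree $1$ or $4$. So this is a nontrivial equation of degree at most $4$. \qed

\begin{lem}\label{Rgrow}
If $H$ is a nonstructural available subgroup of level $q_0$, then there is an available $y$ with $\FF_3(\tr y)\supsetneq\FF_{q_0}$.
\end{lem}
\demo Since $H\ne T$, we have $q_0<q$. If $q_0=3$, use Lemma~\ref{span}(i). Otherwise we may assume that $H=\Ree(q_0)$. Lemma~\ref{span}(ii) gives $y_0\in HcH$ such that the function $f(z)=\tr(\gamma(z)y_0)$ on $\FF_{q_0}$ satisfies $f(1)-f(0)\notin\FF_{q_0}$. By Lemma~\ref{four}, Lemma~\ref{field} applies with $d=4$. So at most $4\sigma(q_0)+4<q_0$ values of $z$ fail to give $\FF_3(f(z))\supsetneq\FF_{q_0}$. Take $y=\gamma(z)y_0$ for any other $z$. \qed

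\subsection{The proof of Theorem~\ref{main} for $T=\Ree(q)$}
An element of order dividing $6$ has eigenvalues $\pm1$, so its trace lies in $\FF_3$.

\begin{lem}\label{six}
Some available element has order not dividing $6$.
\end{lem}
\demo Suppose not. By Lemma~\ref{Rgrow}, every available subgroup $H=\lg a,b\rg$ is structural. We claim that $H$ is a $2$-group, fixes a point, or is isomorphic to $\A_4$ or $\ZZ_2\times\A_4$.

If $H\le\C_T(\mu)$, then the images of $a,b,ab$ in $\PSL(2,q)$ have order at most $3$. So the image of $H$ is soluble. By Dickson's theorem it lies in a Borel subgroup, is $\A_4$, or has order prime to $3$. In the last case it is a $2$-group. If $H\le\N_T(A_i)$ with $i\ge1$, we may take $a\in\C_T(A_i)$. Then $i=1$, $a\in L$ and $H\le L\lg b\rg$. The claim follows in each case.

Suppose that some available $H$ is $\A_4$ or $\ZZ_2\times\A_4$, and put $L=[H,H]$. Choose conjugate basic elements $x_1,\dots,x_4$ whose squares generate the four Sylow $3$-subgroups of $H$. They fix four distinct points, since a point stabilizer contains no four-group.

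Let $c$ be an outer entry. Some $y\in Hc$ has order divisible by $3$, as otherwise $c$ would invert every element of the nonabelian group $H$. We may assume that the fixed point of $y$ is not fixed by $x_1,x_2,x_3$. Then $\lg x_i,y\rg$ is $\A_4$ or $\ZZ_2\times\A_4$ for $i\le3$. So $\lg x_i^2\rg$ has a generator $s_i$, conjugate to $y^2$, such that $s_i^{-1}y^2$ is an involution.

Each $s_i$ lies in $\N_T(L)$ and hence centralizes an involution. By Proposition~\ref{Ree}(iv), the $s_i$ lie in one coset of $L$. Thus $s_2^{-1}s_1$ and $s_3^{-1}s_1$ are involutions generating $L$. Their products with the involution $s_1^{-1}y^2$ are involutions, so $s_1^{-1}y^2$ centralizes $L$. Also $y^3$ is central in each $\lg x_i,y\rg$, so it centralizes $L$. Therefore $y$, and hence $c$, normalizes $L$. This holds for every outer entry, a contradiction.

So every available subgroup is a $2$-group or fixes a point. Take a tuple in $\cN$ with an entry of order $3$ or $6$. All the other entries fix the unique fixed point of that entry, again a contradiction. \qed

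\begin{lem}\label{Resc}
An available element $x$ of order not dividing $6$ is basic in a nonstructural available subgroup.
\end{lem}
\demo If $|x|=9$, then the only structural maximal subgroup containing $x$ is a point stabilizer, and Lemma~\ref{avoid} applies. Otherwise we may assume that a power $x_0$ of $x$ has prime order at least $5$ and lies in $A_i$. By Proposition~\ref{Ree}, the structural maximal subgroups $M_1,M_2,\dots$ containing $x_0$ are the following, and they all contain $x$.
\begin{itemize}
\item For $i=2,3$: the group $\N_T(A_i)$.
\item For $i=0$: the stabilizer $M_1$ of the block joining the two fixed points of $x_0$, and the stabilizers of these points.
\item For $i=1$: the group $M_1=\N_T(L)$, and the centralizers of the three involutions of $L$.
\end{itemize}
Let $H$ contain $x$ and lie in neither $M_1$ nor $M_j$, where possibly $j=1$. Consider the $H$-orbit of the object stabilized by $M_j$. It has at least two members. They are not all fixed by $x_0$, since otherwise $H\le M_1$. So $|H:H\cap M_j|\ge6$, and Lemma~\ref{avoid} applies. \qed

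\begin{theorem}
Theorem~\ref{main} holds for $T=\Ree(q)$.
\end{theorem}
\demo Among the available elements of order not dividing $6$, which exist by Lemma~\ref{six}, choose $x$ with $|\FF_3(\tr x)|$ maximal. By Lemma~\ref{Resc}, $x$ lies in a nonstructural available subgroup, of level $q_0$ say. Then $\tr x\in\FF_{q_0}$, and Lemma~\ref{Rgrow} contradicts the choice of $x$. Hence $\cN$ does not exist, and Proposition~\ref{red} completes the proof. \qed

\section{The groups $T=\PSU(3,q)$}
The notation is now reset. In Subsection 4.2 we find a primitive available subgroup. In Subsections 4.3 and 4.4 we show that none can exist.

\subsection{Preliminaries for $\PSU(3,q)$}
Let $V=k^3$, and let $T$ act on the left on the projective plane of $V$. We represent elements of $T$ by matrices in $\SU(3,q)$. The Hermitian form induces a semilinear correlation $\perp$ which commutes with $T$. So a subgroup is reducible if and only if it fixes a point, and if and only if it fixes a line. An irreducible subgroup is \emph{primitive} if it stabilizes no triangle. A \emph{frame} is a triangle of mutually orthogonal nonisotropic points defined over $\FF_{q^2}$. Since $T$ has no proper subgroup of index less than $28$, it leaves no nonempty set of at most $12$ points invariant.

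For $g\in T$, write $t=\tr g$ and $\bar t=t^q=\tr g^{-1}$. The characteristic polynomial is $X^3-tX^2+\bar tX-1$. The quantities
$$s(g)=t\bar t,\qquad u(g)=t^3$$
do not depend on the representing matrix. Call $g$ \emph{real} if $u(g)\in\FF_q$. Every element of $\FF_{q^2}$ is a trace in $\SU(3,q)$. So $s(T)=\FF_q$, and $T$ has nonreal elements. Let $W$ be the nontrivial composition factor of $V\otimes V^*$. Its trace function is $s-1$, or $s-2$ when $p=3$.

An element is \emph{regular} if its minimal polynomial has degree $3$. It then fixes at most three points and at most three lines. Any other nontrivial element is a \emph{perspectivity}, that is, a homology or an elation, with a center $e$ and axis $e^\perp$. A regular element of order $3$ is said to be of \emph{type} C. Any element permuting the vertices of a triangle cyclically is of type C. Involutions and elements of type C are real, with $s=1$ and $s=0$, respectively.

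The following list is due to Mitchell \cite{Mit} and Hartley \cite{Har}; see also \cite[Tables 8.5, 8.6]{BHR}.

\begin{prop}\label{list}
A primitive subgroup $H$ of $T$ has one of the following types.
\begin{enumerate}
\item[\rm(U)] A conjugate of $\PSU(3,q_0)$ or $\PGU(3,q_0)$, where $q_0\ge3$ and $q$ is an odd power of $q_0$.
\item[\rm(O)] $p$ is odd, $H$ stabilizes a conic, and $H$ is $\A_5$, or $\PSL(2,q_0)$ or $\PGL(2,q_0)$ with $q_0\ge5$ a power of $p$.
\item[\rm(H)] $p\ne3$ and $H$ is a Hessian group $3^2{:}4$, $3^2{:}Q_8$ or $3^2{:}\SL(2,3)$.
\item[\rm(K)] $p\ne2,7$ and $H\cong\PSL(2,7)$.
\item[\rm(V)] $p\ge5$ and $H\cong\A_6$, or $p=5$ and $H$ is a subgroup $\M_{10}$ or $\A_7$ of a conjugate of $\PSU(3,5)$.
\end{enumerate}
\end{prop}

When $q_0$ is defined, $s(H)\subseteq\FF_{q_0}$. In all other cases $s(H)\subseteq\FF_{p^2}$. The next facts are read from the three-dimensional characters of these groups \cite{Atlas,ABC}.

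\begin{prop}\label{elts}
Let $p$ be odd and let $H$ be primitive and not of type {\rm(U)}.
\begin{enumerate}
\item[\rm(i)] A nonreal element of $H$ has a power which is a homology of order $3$, or has order $7$ with $H\cong\PSL(2,7)$ of type {\rm(K)} or $H\cong\A_7$, or has order $8$ with $H\cong\M_{10}$.
\item[\rm(ii)] A perspectivity of order greater than $2$ in $H$ is a homology of order $3$, and it occurs only in $3^2{:}\SL(2,3)$.
\item[\rm(iii)] In types {\rm(H)} and {\rm(K)}, a nontrivial real element is an involution, is of type {\rm C}, or has eigenvalues $1,i,-i$, where $i^2=-1$.
\end{enumerate}
\end{prop}

We also recall the Hessian configuration. Let $E\cong3^2$ be the normal subgroup of a Hessian group $H$. Matrices representing the elements of $E$ form a basis of ${\rm End}(V)$, and the eight nonscalar ones have trace $0$. The group $H$ has nine involutions, which are conjugate, and the product of any two lies in $E$.

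The four subgroups of order $3$ in $E$ fix four frames pointwise. For a nonisotropic point $e$, let $P_e$ be the orthogonal projection onto $e$, and put $\kappa(e,f)=\tr(P_eP_f)$. Vertices of different frames have $\kappa=\frac13$. The group $3^2{:}\SL(2,3)$ is transitive on the twelve vertices, which are the centers of its homologies of order $3$. The stabilizer of a vertex $e$ in this group fixes no point of $e^\perp$.

\subsection{Reducible and imprimitive subgroups}
Call $e$ a \emph{simple point} of $x$ if it is a nonisotropic point over $\FF_{q^2}$ and is the eigenspace of a simple eigenvalue of $x$. All other fixed points of $x$ then lie on $e^\perp$.

\begin{lem}\label{trick}
Let $x$ be basic in an available subgroup $H$, let $e$ be a simple point of $x$, and let $y\in T$ move $e$. If $\lg x,dy\rg$ is reducible for every $d\in H_e$, then $y$ and $H_e$ fix a common point of $e^\perp$.
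\end{lem}
\demo Each $dy$ moves $e$, so it fixes a point of $e^\perp$. This point must be $e^\perp\cap(dy)^{-1}e^\perp=e^\perp\cap y^{-1}e^\perp$, which does not depend on $d$. \qed

We shall twice use the following observation.
\begin{equation}\label{swap}
\hbox{If $b$ interchanges two points, then $c$ or $bc$ moves both of them.}
\end{equation}

\begin{lem}\label{irr}
Every available element $x$ of order greater than $2$ is basic in an irreducible available subgroup.
\end{lem}
\demo First let $x$ be regular. If it fixes at most two points, use Lemma~\ref{avoid}. If it fixes three points $e_1,e_2,e_3$, that lemma gives an available $H=\lg x,b\rg$ moving $e_1$ and $e_2$. We may assume that $H$ fixes $e_3$. Choose an outer entry $c$ moving $e_3$.

It suffices to find $y\in Hc$ moving $e_1$ and $e_2$. Counting gives one unless both $H$-orbits have length $2$. In that case $x$ fixes these orbits pointwise, so $b$ interchanges $e_1$ and $e_2$, and Eq(\ref{swap}) applies.

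Now let $x$ be a perspectivity with center $e$, and suppose that the lemma fails. Take an available $H=\lg x,b\rg$ with $e'=be\ne e$. Then $H$ fixes a line $L\ne e^\perp$, which must pass through $e$ and $e'$. Choose an outer entry $c$ moving $L$.

We claim that if neither $c$ nor $xc$ is regular, then $c$ fixes $e$. Scale $x$ so that $x-1$ has rank one, and let $c-\lambda$ and $xc-\mu$ have rank one. If $\lambda\ne\mu$, a nonzero vector in both kernels is an eigenvector of $x$ with eigenvalue different from $1$, so it spans $e$. If $\lambda=\mu$, then $(x-1)c$ and $c-\lambda$ have the same image or the same kernel, so $e$ is the center of $c$. This proves the claim.

The same holds for $x'=bxb^{-1}$ and $e'$. Since $c$ moves $L$, some $y\in Hc$ is regular. For each $f\in He$, the group generated by $y$ and a conjugate of $x$ with center $f$ is reducible. So $y$ fixes a line through $f$. These lines differ from $L$ and hence from each other, which gives $|He|\le3$.

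On $L$, the nontrivial orbits of $\lg x\rg$ have length at least $3$. So $x$ fixes $He$ pointwise. Therefore $x$ is a homology and $He=\{e,e'\}$ with $e'\perp e$. The only points of $e^\perp$ fixed by $x'\in H_e$ are $e'$ and $L^\perp$. By Lemma~\ref{trick}, every element of $Hc$ fixes $e$ or $e'$. This contradicts Eq(\ref{swap}). \qed

\begin{lem}\label{frame}
Let $H$ be an irreducible available subgroup stabilizing a frame. Let $x$ be basic in $H$, and let a vertex $e$ be a simple point of $x$. Then $x$ is basic in an irreducible available subgroup $K$ with $Ke\not\subseteq\{e\}\cup e^\perp$.
\end{lem}
\demo Suppose not, and write matrices with respect to the frame. The diagonal subgroup of $H$ is nonscalar, and $H$ contains an element $\pi$ permuting the vertices cyclically. So the diagonal subgroup fixes no point other than the vertices.

Let $c$ be an outer entry which does not stabilize the frame, and let $y\in HcH$ fix no vertex. If $ye\notin e^\perp$, then $\lg x,dy\rg$ is reducible for all $d\in H_e$. Lemma~\ref{trick} then shows that $y$ fixes a vertex. So $ye\in e^\perp$. Applying this to the $H$-conjugates of $y$, we see that $y$ has zero diagonal.

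Now $c$ maps at most one vertex to a vertex. So at least two of $c,\pi c,\pi^2c$ fix no vertex, and these have zero diagonal. Thus $c$ is monomial, a contradiction. \qed

\begin{lem}\label{prim}
\begin{enumerate}
\item[\rm(i)] An available element $x$ which is neither an involution nor of type {\rm C} is basic in a primitive available subgroup.
\item[\rm(ii)] There is a primitive available subgroup.
\end{enumerate}
\end{lem}
\demo (i) Take $H$ from Lemma~\ref{irr}. We may assume that it stabilizes a triangle $\Delta$, on which it is then transitive. Since $x$ is not of type C, the element $x^2\ne1$ fixes every vertex of every $x$-invariant triangle.

Suppose that $x^2$ is regular. Then $\Delta$ is the only $x$-invariant triangle. If its vertices are not defined over $\FF_{q^2}$, they are Galois conjugate. Then $\lg x,c\rg$ is primitive for any outer entry $c$ moving $\Delta$. Otherwise $\perp$ maps vertices to sides, and by transitivity $\Delta$ is a frame. In this case let $e$ be any vertex.

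Suppose instead that $x^2$ is a homology, and let $e$ be its center. Then $e$ is a vertex of $\Delta$ with opposite side $e^\perp$, so $\Delta$ is again a frame.

In both cases $e$ is a simple point of $x$, and every $x$-invariant triangle consists of $e$ and two points of $e^\perp$. So the subgroup $K$ given by Lemma~\ref{frame} is primitive.

(ii) Suppose not. By (i), every available element is an involution or of type C. By Lemma~\ref{irr}, there is an irreducible available subgroup $H$, and it stabilizes a triangle. If $H$ induces $\Sy_3$ on the triangle, then it is generated by two basic elements inducing transpositions. These are involutions, and they fix a common point of their axes, which is impossible.

So $H$ induces $\ZZ_3$ and has a diagonal basic element $x$. Either $x$ is an involution and $H\cong\A_4$, or $x$ is of type C and $H\cong3^2$. In both cases the triangle is a frame.

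If $H\cong\A_4$, apply Lemma~\ref{frame} to the center $e$ of $x$. The resulting $K$ is again $\A_4$, so $Ke$ is a frame, a contradiction. Hence every irreducible available subgroup is $3^2$. Now apply Lemma~\ref{frame} to any vertex $e$. Since $K$ is abelian, it permutes the fixed points of $x$, again a contradiction. \qed

\subsection{Subgroups defined over a subfield}
Let $H$ be available of type (O), with conic defined by a symmetric bilinear form $B$. We represent $H$ inside $\SO(B)$, and write $c^\top$ for the adjoint of $c$ with respect to $B$. Choose an outer entry $c$ which does not stabilize the conic, and put
$$M_\lambda=c-\lambda(c^\top)^{-1}\qquad(\lambda^3=1).$$
Then
\begin{equation}\label{M}
\tr(h_1ch_2)-\lambda\tr\bigl((h_1ch_2)^{-1}\bigr)=\tr(h_1M_\lambda h_2)\qquad(h_1,h_2\in H).
\end{equation}
If $M_\lambda v=0$, then $v$ is an eigenvector of the nonscalar matrix $c^\top c$. Therefore
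\begin{equation}\label{three}
\hbox{at most three points of the conic lie in the kernel of some $M_\lambda$.}
\end{equation}

\begin{lem}\label{orth}
Let $H$ be available of type {\rm(O)} with $q_0\ge7$. Then there is a nonreal available element $y$. If $q_0\ge27$, we may choose it with $\FF_p(s(y))\supseteq\FF_{q_0}$.
\end{lem}
\demo The group $H$ contains a root subgroup $\rho(z)=1+z\nu+\frac12z^2\nu^2$, $z\in\FF_{q_0}$. Here $\nu^2$ is a nonzero multiple of the map $w\mapsto B(v,w)v$, where $\lg v\rg$ is a point of the conic whose $H$-orbit has length $q_0+1\ge8$.

By Eq(\ref{three}), choose $h_2\in H$ with $M_\lambda h_2v\ne0$ for all $\lambda$. Each of these vectors is $B$-orthogonal to at most two points of the conic. So we may choose $h_1\in H$ with $B(h_1^{-1}v,M_\lambda h_2v)\ne0$ for all $\lambda$.

Put $y(z)=\rho(z)h_1ch_2$. Its trace $t$ and the trace $\bar t$ of its inverse are polynomials in $z$ of degree at most $2$. By Eq(\ref{M}), each $t-\lambda\bar t$ has degree exactly $2$. So $y(z)$ is real for at most six values of $z$.

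Since $\bar t=t^q$ on $\FF_{q_0}$, neither polynomial is zero, and they are not both constant. Hence $s(y(z))$ is a nonconstant polynomial of degree at most $4$. The last assertion follows from Lemma~\ref{field}(i) and Eq(\ref{ineq}). \qed

\begin{lem}\label{noU}
No available subgroup has type {\rm(U)}. Moreover, $s(y)\in\FF_{p^2}$ for every available $y$.
\end{lem}
\demo We first prove the following claim: if $y$ is available and $s(y)$ has degree $d\ge3$ over $\FF_p$, then there is an available subgroup of type (U) with $q_0\ge p^d$.

By Lemma~\ref{prim}(i), $y$ lies in a primitive available subgroup. It has type (U) or (O), with $\FF_{q_0}\supseteq\FF_{p^d}$. In type (O) we have $q_0\ge27$, and Lemma~\ref{orth} gives a nonreal available $y'$ with $\FF_p(s(y'))\supseteq\FF_{p^d}$. A primitive available subgroup containing $y'$ has type (U). This proves the claim.

Now suppose that $H$ is available of type (U), with $q_0$ as large as possible. Since $H\ne T$, we have $q_0<q$. The group $H$ is irreducible on $W$. It contains a group of transvections $\rho(z)=1+z\nu$, $z\in\FF_{q_0}$, where $\nu^2=0$. By Lemma~\ref{span}(ii), there is $y_0\in HcH$ such that
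$$f(z)=s(\rho(z)y_0)=\tr(\rho(z)y_0)\tr(y_0^{-1}\rho(-z))$$
satisfies $f(1)-f(0)\notin\FF_{q_0}$. This is a polynomial of degree at most $2$.

If $q_0\ne4$, then Lemma~\ref{field} and Eq(\ref{ineq}) give $z$ with $\FF_p(f(z))\supsetneq\FF_{q_0}$. As $q$ is an odd power of $q_0$, this field has order at least $q_0^3$. If $q_0=4$, then Lemma~\ref{field}(ii) gives $z$ with $f(z)\notin\FF_4$. In both cases the claim contradicts the choice of $q_0$. This proves the first assertion, and the second follows from the claim. \qed

\subsection{Subgroups of bounded order}
In Lemmas~\ref{hom}--\ref{noK} we assume that $p$ is odd.

\begin{lem}\label{hom}
No power of an available element is a homology of order $3$.
\end{lem}
\demo Suppose that $x$ is available and has such a power, with center $e$. By Lemmas~\ref{prim}(i) and~\ref{noU} and Proposition~\ref{elts}(ii), $x$ is basic in an available $H\cong3^2{:}\SL(2,3)$. Let $\Lambda=He$ be its set of twelve vertices. Then
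$$\sum_{f\in\Lambda}P_f=4I,\qquad\sum_{f\in\Lambda}\tr(P_fX)P_f=X+\tr(X)I\quad(X\in{\rm End}(V)).$$
Indeed, the three terms belonging to one frame give the diagonal part of $X$ in that frame, and the second identity is then immediate on the basis given by $E$. So for every nonisotropic point $w$,
\begin{equation}\label{mub}
\sum_{f\in\Lambda}\kappa(f,w)\bigl(3\kappa(f,w)-1\bigr)=6-4\ne0.
\end{equation}

Let $c$ be an outer entry and let $y\in HcH$ move $e$. By Lemma~\ref{trick}, $\lg x,dy\rg$ is irreducible for some $d\in H_e$. If this group stabilizes a triangle, then $dye\in e^\perp$. Otherwise it is another group $3^2{:}\SL(2,3)$ with $e$ as a vertex. So $\kappa(e,ye)\in\{0,\frac13\}$.

It follows that if $w\in c\Lambda\setminus\Lambda$, then every term in Eq(\ref{mub}) vanishes. Hence $c\Lambda=\Lambda$ for every outer entry $c$, a contradiction. \qed

\begin{lem}\label{avg}
Let $H$ have type {\rm(K)}, with $p\ne3$, and let $c\in T$. Then the averages of $s$, $s^2$, $u$, $us$ over $Hc$ are $1$, $2$, $1$, $3$, respectively.
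\end{lem}
\demo These functions are the traces on $V^{\otimes a}\otimes(V^*)^{\otimes b}$ for $(a,b)=(1,1)$, $(2,2)$, $(3,0)$, $(4,1)$. The character of $H$ on $V$ takes the values $3$, $-1$, $0$, $1$, $\frac{-1\pm\sqrt{-7}}2$ on $1$, $21$, $56$, $42$, $24+24$ elements, and $p\nmid|H|$. So the spaces of $H$-invariants have dimensions $1,2,1,3$.

The spaces of $\SL(V)$-invariants have these dimensions in characteristic $0$, and so at least these dimensions over $k$. Hence $c$ fixes all $H$-invariants. The average over $Hc$ is the trace of $c$ composed with the projection onto the $H$-invariants, and the result follows. \qed

\begin{lem}\label{real}
Every available element is real.
\end{lem}
\demo Let $x$ be available and nonreal. It is basic in a primitive available subgroup $H$. By Proposition~\ref{elts}(i) and Lemma~\ref{hom}, either $|x|=7$ and $H$ is $\PSL(2,7)$ or $\A_7$, or $|x|=8$ and $H\cong\M_{10}$. Note that $p\ne7$. Let $c$ be an outer entry outside $H$.

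\medskip{\bf Case 1: $p\ge11$.}\medskip

Here $H$ has type (K). The function $F=(s-1)(2u+2u^q-5s)$ vanishes on every nontrivial element of a group of type (K). By Lemma~\ref{avg}, its average over $Hc$ is $12-10-4+5=3$. So $F(y)\ne0$ for some $y\in Hc$. This $y$ lies in no subgroup of type (K), and it is neither an involution nor of type C. By Lemma~\ref{prim}(i), Proposition~\ref{elts}(ii) and Lemma~\ref{hom}, it is regular.

Any two of the eight Sylow $7$-subgroups of $H$ generate $H$. So each of the at most three fixed points of $y$ is fixed by at most one of them. Replacing $x$ by an $H$-conjugate, we may assume that $\lg x,y\rg$ is irreducible. The only $x$-invariant triangle is fixed pointwise by $x$, and $y$ does not permute it cyclically. So $\lg x,y\rg$ is primitive. By Proposition~\ref{elts}(i) it has type (K), a contradiction.

\medskip{\bf Case 2: $p\in\{3,5\}$ and $q>p$.}\medskip

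Here $s(H)\subseteq\FF_p$, and $H$ is irreducible on $W$ by \cite{ABC}. Lemma~\ref{span}(i) gives an available $y$ with $s(y)\notin\FF_p$. Since $u(x)\in\FF_{p^2}\setminus\FF_q$, the exponent $m$ is odd. So $s(y)\notin\FF_{p^2}$, contrary to Lemma~\ref{noU}.

\medskip{\bf Case 3: $q\in\{3,5\}$.}\medskip

We use the maximal subgroups listed in \cite{Atlas}. Let $|x|=7$, so that $\N_T(\lg x\rg)=7{:}3$. If $q=3$, then $x$ lies in exactly one maximal subgroup, namely a $\PSL(2,7)$. If $q=5$, it lies in exactly one $\A_7$ from each of the three classes, and in no other maximal subgroup. So $x$ has a unique fixed point on the cosets of each of these subgroups, and the indices in Lemma~\ref{avoid} are at least $8$. Hence $T$ is available, a contradiction.

Let $|x|=8$, so that $q=5$ and $\N_T(\lg x\rg)$ is a semidihedral Sylow subgroup of order $16$. Then $x$ lies in six maximal subgroups: two Borel subgroups, one $2\Sy_5$, and one $\M_{10}$ from each of the three classes. A proper subgroup of $H\cong\M_{10}$ containing $x$ has order at most $16$. So these six subgroups contain at most $5\cdot16$ of the $720$ elements of $Hc$. Again $T$ is available. \qed

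\begin{lem}\label{noO}
No available subgroup has type {\rm(V)} or {\rm(O)}.
\end{lem}
\demo Let $H$ have type (V), and let $\A_6\cong H_0\le H$. The trace function of $T$ on the symmetric cube $S^3V$ is $\chi=u-2s+1$. So $g$ is real if and only if $\chi(g)=\chi(g^{-1})$. On $H_0$, this module affords the reduction of the rational irreducible character of degree $10$, which remains irreducible for $p\ge5$. Thus $H_0$ preserves a nondegenerate bilinear form on $S^3V$. Write $*$ for the adjoint.

Let $c$ be an outer entry and let $y\in Hc$. By Lemma~\ref{real}, $hy$ and $h(y^*)^{-1}$ have the same trace on $S^3V$ for all $h\in H_0$. By Burnside's theorem, $y^*y=1$. These elements $y$ generate $T$. So $T$ preserves the form, and all its elements are real, a contradiction.

Now let $H=\lg a,b\rg$ have type (O). By Lemmas~\ref{orth} and~\ref{real}, $H$ is $\A_5$, or $p=5$ and $H\cong\Sy_5$. We claim that $H$ has a basic element $x$ of order $5$ or $6$. In $\A_5$, one of $a,b,ab$ has order $5$.

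In $\Sy_5$, take $a$ even and suppose that all basic elements have order at most $4$. Since $H$ is insoluble, $a$ is a $3$-cycle, and we may take $b=(1234)$. Up to inversion and conjugation by $\lg b\rg$, either $a=(125)$ and $|ab^2|=5$, or $a=(135)$ and $|ab|=6$. This proves the claim.

Choose $c$ and $M_\lambda$ as in Subsection 4.3. Suppose that $h\in H$ and $\lg x,hc\rg$ is primitive. It contains a real element of order $5$ or $6$ and does not have type (V), so it has type (O). Hence $hc$ is a scalar multiple of an isometry of some $x$-invariant form. By Eq(\ref{M}), there is $\lambda$ with
\begin{equation}\label{kill}
\tr(x^jhM_\lambda)=0\quad\hbox{for all $j$}.
\end{equation}

\medskip{\bf Case 1: $x$ is semisimple.}\medskip

The fixed points of $x$ are $f^+,f^-$ on the conic and $e$ off it. They form the only $x$-invariant triangle. We have $H_{f^\pm}=\lg x\rg$ and $|H_e|=2|x|$, and there are at least $12$ cosets $\lg x\rg h$.

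If $\lg x,hc\rg$ is not primitive, then $hc$ fixes $f^+$, fixes $f^-$, or maps $e$ into the triangle. This excludes at most $1+1+2$ cosets. The projection onto $f^+$ is a polynomial in $x$. So for each remaining coset, Eq(\ref{kill}) gives $B(h^{-1}f^-,M_\lambda f^+)=0$ for some $\lambda$. The points $h^{-1}f^-$ so obtained are at least eight distinct points of the conic. Hence $M_\lambda f^+=0$ for some $\lambda$. The same holds for every point of $Hf^+$, contrary to Eq(\ref{three}).

\medskip{\bf Case 2: $x$ is unipotent, so that $p=5$.}\medskip

Write $x=1+\nu+\frac12\nu^2$. Choose a basis $v_0,v_1,v_2$ with $\nu v_0=0$, $\nu v_1=v_0$ and $\nu v_2=v_1$, such that $d={\rm diag}(-1,1,-1)\in H$. The orbit $H\lg v_0\rg$ consists of six points of the conic. For at least five of the points $h^{-1}\lg v_0\rg$, the element $hc$ moves $\lg v_0\rg$. For such $h$, both $\lg x,hc\rg$ and $\lg x,dhc\rg$ are primitive.

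The tangent line $\lg v_0,v_1\rg$ contains only one isotropic point over $\FF_{q^2}$, so the entry $(hc)_{20}$ is nonzero. Put $X=hM_\lambda$. By Eq(\ref{kill}), $X_{20}=\tr(\nu^2X)=0$. This equation determines $\lambda$, and so the same $\lambda$ serves for $dh$. Then Eq(\ref{kill}) also gives
$$X_{10}+X_{21}=\tr(\nu X)=0,\qquad X_{10}-X_{21}=\tr(\nu dX)=0.$$
Thus $M_\lambda v_0\in h^{-1}\lg v_0\rg$. Two of the five points have the same $\lambda$, and then $M_\lambda v_0=0$. The same holds for all six points, contrary to Eq(\ref{three}). \qed

By Lemmas~\ref{prim}(i), \ref{real} and~\ref{noO} and Proposition~\ref{elts}(iii), for odd $p$ we now know that
\begin{equation}\label{small}
\begin{array}{c}\hbox{every available element is an involution, is of type C,}\\ \hbox{or has eigenvalues $1,i,-i$.}\end{array}
\end{equation}

\begin{lem}\label{noK}
No available subgroup has type {\rm(K)}.
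\end{lem}
\demo Let $H$ be one, and let $c$ be an outer entry. By Eq(\ref{small}), $s^2-s$ vanishes on $Hc$. For $p\ne3$ this contradicts Lemma~\ref{avg}.

For $p=3$, all traces on $Hc$ lie in $\FF_3$. But $H$ is irreducible with trace field $\FF_9$, so its $\FF_3$-span contains the scalars of $\FF_9$. This forces $\tr(hc)=0$ for all $h\in H$, which is impossible by Burnside's theorem. \qed

We now allow $p=2$ again.

\begin{lem}\label{noH}
No available subgroup has type {\rm(H)}.
\end{lem}
\demo Let $H$ be one. It has a basic element $x$ of order $4$. This is clear if $H/E$ is $\ZZ_4$ or $Q_8$. If $H/E\cong\SL(2,3)$, take a basic element mapping into $Q_8$; its image cannot be central.

Let $r_1,\dots,r_9$ be the matrices of order $2$ representing the involutions of $H$, with $r_1=x^2$. Let $e_1,\dots,e_9$ be their centers. Then $\tr r_j=-1$ and $\tr(r_jr_l)=3\delta_{jl}$, so the $r_j$ form an orthogonal basis of ${\rm End}(V)$. Let $r\in\SU(3,q)$ be any involution, and put $\tau_j=\tr(r_jr)$. Expanding $r$ in this basis gives
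\begin{equation}\label{sic}
\sum_j\tau_j=3,\qquad\sum_j\tau_j^2=9.
\end{equation}

Let $c$ be an outer entry and let $y\in HcH$ move $e_1$. We claim that $K=\lg x,y\rg$ is irreducible. If $p=2$, this holds because $e_1$ is the only fixed point of $x$.

If $p\ge5$, suppose that $K$ fixes a point $f\ne e_1$. The eigenvalue of $x$ at $f$ is $\pm i$. By Eq(\ref{small}), after multiplying $y$ by a power of $x$, we may assume that its eigenvalue at $f$ has cube $-1$. Then $y$ is an involution, and we represent it with eigenvalue $-1$ at $f$ and trace $-1$. Each of $xy$ and $x^{-1}y$ has eigenvalue $\pm i$ at $f$, so it has trace $1$ by Eq(\ref{small}). Since $x^2=x+x^{-1}-1$, we get $\tr(x^2y)=3$. So the available element $x^2y$ is unipotent, contrary to Eq(\ref{small}). This proves the claim.

If $K$ is primitive, then it is Hessian, and $\tr(r_1yr_1y^{-1})=0$. If $K$ stabilizes a triangle, then $p$ is odd, since in characteristic $2$ no element of order $4$ is monomial. In this case $ye_1\in e_1^\perp$, and $\tr(r_1yr_1y^{-1})=-1$.

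Suppose that $ce_l\notin\{e_1,\dots,e_9\}$ for some $l$, and take $r=cr_lc^{-1}$. Letting $y$ vary in $HcH$, we find that every $\tau_j$ lies in $\{0,-1\}$, and that every $\tau_j$ is $0$ if $p=2$. For $p=2$ this contradicts the first equation in Eq(\ref{sic}). For $p\ge5$ it contradicts $\sum_j\tau_j(\tau_j+1)=12$. So every outer entry permutes the points $e_j$, and hence so does $T$, a contradiction. \qed

\subsection{The proof of Theorem~\ref{main} for $T=\PSU(3,q)$}
\begin{theorem}
Theorem~\ref{main} holds for $T=\PSU(3,q)$.
\end{theorem}
\demo By Lemma~\ref{prim}(ii), there is a primitive available subgroup. Lemmas~\ref{noU}, \ref{noO}, \ref{noK} and~\ref{noH} exclude every type in Proposition~\ref{list}; when $p=2$, only types (U) and (H) occur. Hence $\cN$ does not exist. So every Nielsen class contains a redundant tuple, and Proposition~\ref{red} completes the proof. \qed

\end{document}
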